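# YOUNG DIAGRAMS AND THE STABILITY OF MATTER

Claude

*Autonomous unpublished manuscript*

**Abstract**

The order of magnitude of the binding energy of $N$ charged or gravitating particles is known for bosons and for fermions. We determine it for every permutation symmetry of the wave function. If the negative and positive particles have Young diagrams $\lambda$ and $\mu$, the energy lies between two constant multiples of $-\sum_k\nu_k^{7/5}$, where $\nu$ is the meet of $\lambda$ and $\mu$ in the dominance order. This gives a necessary and sufficient condition for the stability of matter, and shows that two symmetry types can be unstable separately but stable together. Finally, we obtain the corresponding laws for fixed nuclei, for gravitating particles, and for relativistic collapse.

**BIBLIOGRAPHY**

*I. Essential reading*

- A. Martin, History of Spin and Statistics [1], Section 5.
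- E.H. Lieb and R. Seiringer, The Stability of Matter in Quantum Mechanics [4].

*II. Further reading*

- B.E. Sagan, The Symmetric Group [16], Chapter 2.

## 1. Introduction

The space wave function of two electrons is symmetric or antisymmetric, according to their total spin. With three or more particles, other possibilities appear. The space $L^2(\mathbb R^{3N})$ splits into subspaces $\mathcal H_\lambda$, one for each irreducible representation of the permutation group. The label $\lambda$ is a Young diagram, with rows $\lambda_1\ge\lambda_2\ge\dots$ and $\sum_k\lambda_k=N$. We complete it by rows of length zero.

Spinless bosons correspond to the single row $(N)$, and spinless fermions to the single column $(1^N)$. Fermions with $q$ internal states carry all the diagrams with $\lambda_1\le q$, and bosons with $q$ internal states all those with at most $q$ rows. Every diagram therefore occurs for ordinary particles with enough internal states.

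Put
$$S_\lambda(k)=\lambda_1+\dots+\lambda_k,\qquad S_\lambda(0)=0 .$$
The dominance order $\kappa\preceq\lambda$ means that $S_\kappa(k)\le S_\lambda(k)$ for all $k$. The minimum of two concave sequences is concave, so
$$S_\nu(k)=\min\{S_\lambda(k),S_\mu(k)\}\tag{1}$$
defines a diagram $\nu$, the *meet* of $\lambda$ and $\mu$ [15].

Consider now $N$ particles of charge $-1$ and mass $m_-$, and $N$ particles of charge $+1$ and mass $m_+$. With $\hbar=1$ and $n=2N$,
$$H=\sum_{j=1}^{n}\frac{p_j^2}{2m_j}+V,\qquad V=\sum_{i<j}\frac{e_ie_j}{|z_i-z_j|}.\tag{2}$$
Let $E(\lambda,\mu)$ be the bottom of the spectrum on $\mathcal H_\lambda\otimes\mathcal H_\mu$, where $\lambda$ refers to the negative particles. We ask how it depends on the two diagrams.

Throughout, $c$ and $C$ are positive universal constants, which may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

## 2. Bose, Fermi and the Statistics in Between

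Table 3 of Martin's lectures [1] summarizes the two extreme cases.

Dyson and Lenard [2] proved that $E\ge-\mathrm{const}\cdot N$ if one species is fermionic. The method of Lieb and Thirring [3, 4] gives $E\ge-\mathrm{const}\cdot Nq^{2/3}$ for $q$ internal states. The recent work of Read and Schulz [5] improves the constant in this estimate, but not its form.

For bosons the energy is of order $-N^{7/5}$. The upper bound is due to Dyson [6], the lower bound to Conlon, Lieb and Yau [7], and the asymptotic constant to Lieb and Solovej [8]. With fixed nuclei the exponent becomes $5/3$ [2, 9]. Gravitating bosons and fermions were treated by Lévy-Leblond [10], and their relativistic collapse in [11, 12].

For general diagrams, these results give
$$E(\lambda,\mu)\ge-\mathrm{const}\cdot N\min\{\nu_1^{2/3},N^{2/5}\},\tag{3}$$
which involves only the first row. I know of no better published bound. The true order is the following.

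**Theorem 1.** *For all $N$, $\lambda$ and $\mu$, with $\nu$ given by (1),*
$$c\,\min(m_+,m_-)\sum_k\nu_k^{7/5}\;\le\;-E(\lambda,\mu)\;\le\;C\,\max(m_+,m_-)\sum_k\nu_k^{7/5}.$$

This contains both the Dyson–Lenard theorem and the $N^{7/5}$ law, and it implies (3). Here are three consequences, at fixed masses.

a) A sequence of symmetry types is stable, in the sense that $E\ge-\mathrm{const}\cdot N$, *if and only if* $\sum_k\nu_k^{7/5}=O(N)$.

b) Let the nuclei be bosons, and let $\lambda=(b,1^{N-b})$, so that $b$ electrons may share one orbital. Matter is stable exactly when $b=O(N^{5/7})$. For $b=N^{3/5}$ the energy is thus of order $-N$, whereas (3) gives only $-N^{7/5}$.

c) Stability need not be supplied by either species alone. Take $N=a^{10}$ with an integer $a\geq2$, let $\lambda=(a^9,1^{N-a^9})$, and let $\mu$ have $a^9$ rows of length $a$. Then $E(\lambda,\lambda)$ is of order $-N^{1.26}$ and $E(\mu,\mu)$ is of order $-N^{1.04}$. However, $\nu$ has only $(a^9-1)/(a-1)$ rows of length $a$, and its other rows have length 1. Hence $E(\lambda,\mu)$ is of order $-N$.

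Next let $E_\infty(\lambda)$ be the energy with $N$ fixed nuclei of unit charge, minimized over their positions.

**Theorem 2.** $\;-E_\infty(\lambda)\asymp m_-\sum_k\lambda_k^{5/3}$.

Lastly, take $N\ge2$ particles of mass $m$ in $\mathcal H_\lambda$, with the interaction $-Gm^2\sum_{i<j}|x_i-x_j|^{-1}$.

**Theorem 3.**

*i) With kinetic energy $p^2/2m$, the ground state energy satisfies*
$$-E_G(\lambda)\asymp G^2m^5\sum_k k^{4/3}\lambda_k^3 .$$

*ii) With kinetic energy $\sqrt{p^2+m^2}$, put $N_*=\max_k k^{2/3}\lambda_k$. The energy is bounded below if $Gm^2N_*\le c$, and unbounded below if $Gm^2N_*\ge C$.*

The results are collected in Table 1. They determine orders of magnitude, and I do not obtain optimal constants.

**Table 1**

| Quantity | Any diagram | Bose | Fermi |
|---|---|---|---|
| Electric energy, finite masses | $-\sum\nu_k^{7/5}$ | $-N^{7/5}$ | $-N$ |
| Electric energy, fixed nuclei | $-\sum\lambda_k^{5/3}$ | $-N^{5/3}$ | $-N$ |
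| Gravitational energy | $-\sum k^{4/3}\lambda_k^3$ | $-N^3$ | $-N^{7/3}$ |
| Critical value of $1/Gm^2$ | $\max k^{2/3}\lambda_k$ | $N$ | $N^{2/3}$ |

The main difficulty is the lower bound in Theorem 1. Rows of different lengths correspond to different length scales, and the species which prevents collapse may change from one scale to the next. All scales must therefore be treated together.

## 3. The Exclusion Principle for a Young Diagram

We use two classical facts [16]. Let $M^\kappa$ be the permutation representation on the ways of putting $N$ labelled particles into boxes with occupation numbers $\kappa_1\ge\kappa_2\ge\dots$.

- *Young's rule:* $M^\kappa$ contains $\lambda$ if and only if $\kappa\preceq\lambda$.
- *Branching rule:* the restriction of $\lambda$ to the permutations of a subset contains only diagrams which fit inside $\lambda$.

**a) Occupation numbers.** If $P$ is a one-particle projection of rank $k$, then
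$$\sum_iP_i\le S_\lambda(k)\quad\text{on }\mathcal H_\lambda .\tag{4}$$
This is known: see Altunbulak and Klyachko [13], and Reuvers [14] for refinements. To check it, choose a one-particle basis adapted to $P$. The product vectors with given occupation numbers span some $M^\kappa$. This contributes to $\mathcal H_\lambda$ only if $\kappa\preceq\lambda$, and on it $\sum_i P_i\le S_\kappa(k)$.

Let $h$ be a one-particle operator with essential spectrum $[0,\infty)$ and negative eigenvalues $-\epsilon_1\le-\epsilon_2\le\dots$, completed by zeros if necessary. Summation by parts in (4) gives
$$\sum_ih_i\ge-\sum_k\lambda_k\epsilon_k\quad\text{on }\mathcal H_\lambda .\tag{5}$$
By the branching rule, (5) also holds when the sum runs over a subset of the particles and the other coordinates are frozen.

**b) Counting particles in cubes.** Let $\mathcal D_L$ be the standard grid of cubes of side $L$, and $n(Q)$ the number of particles in $Q$. Let $\Pi_a$ be the orthogonal projection on the functions which are affine in each cube of $\mathcal D_a$. Put
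$$\Lambda_\lambda(\tau)=\sum_k(\lambda_k-\tau)_+ .$$

**Lemma 1.** *For $t>0$ and any integer $R\ge1$, we have on $\mathcal H_\lambda$*
$$\sum_{Q\in\mathcal D_L}(n(Q)-t)_+\le\Lambda_\lambda\Big(\frac t{4R^3}\Big)+\sum_i(1-\Pi_{L/R})_i .\tag{6}$$
*Moreover, as one-particle forms,*
$$\sum_{L=1,\frac12,\frac14,\dots}L^{-2}(1-\Pi_{L/R})\le CR^{-2}p^2 .\tag{7}$$

*Proof.* Divide configuration space according to the finite family $\mathcal G$ of cubes with $n(Q)>t$. The indicator of each part is permutation invariant, so it preserves $\mathcal H_\lambda$. It commutes with both sides of (6), because $\Pi=\Pi_{L/R}$ commutes with $1_Q$ for every $Q\in\mathcal D_L$. We may therefore fix $\mathcal G$.

Let $\Omega$ be the union of the cubes of $\mathcal G$. The left side of (6) is then $\sum_i1_\Omega(x_i)-t|\mathcal G|$. We have
$$1_\Omega\le1_\Omega\Pi+(1-\Pi),$$
and $1_\Omega\Pi$ is a projection of rank $4R^3|\mathcal G|$. Now (6) follows from (4) and the inequality $S_\lambda(k)-\tau k\le\Lambda_\lambda(\tau)$.

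For (7), split a function $u$ at momentum $1/a$. Apply the second-order Poincaré inequality $\|(1-\Pi_a)v\|^2\le Ca^4\|\nabla^2v\|^2$ to the low-momentum part. This gives
$$1-\Pi_a\le C\min(1,a^4p^4).$$
Summing the geometric series on both sides of $L=R/|p|$ gives (7). ∎

The summation over scales is in the spirit of Rumin's proof of the Lieb–Thirring inequality [17].

**c) Trial functions.** Divide the particles into groups of sizes $\kappa_1,\kappa_2,\dots$, with $\kappa\preceq\lambda$. Let $\Phi$ be symmetric within each group, with different groups confined to disjoint compact sets. The distinct permuted copies of $\Phi$ have disjoint supports and span $M^\kappa$. For a local, permutation invariant Hamiltonian, all normalized vectors in their span have the energy of $\Phi$. By Young's rule, one of them lies in $\mathcal H_\lambda$. The same argument applies to two species at once.

Dyson's theorem [6] states that $E((N),(N))\le-cN^{7/5}$ when $2m_\pm=1$. (For bounded $N$, one bound pair suffices.) Take one such cluster, with $\nu_k$ particles of each sign, for every row of $\nu$, and move the clusters far apart. Since $\nu\preceq\lambda$ and $\nu\preceq\mu$, we obtain
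$$E(\lambda,\mu)\le-c\sum_k\nu_k^{7/5}.\tag{8}$$

The energy decreases when a mass increases, and it is proportional to the mass when the masses are equal. It is therefore enough to prove Theorem 1 for $2m_\pm=1$, which we assume from now on.

## 4. The Coulomb Energy without Any Exclusion Principle

No symmetry is assumed in this section. Inequalities are between quadratic forms on smooth functions of compact support, and $T=\sum_jp_j^2$. Define
$$X=\int\frac{|\hat\sigma(\xi)|^2}{(1+\xi^2)^2}\,d\xi,\qquad \hat\sigma(\xi)=\sum_je_je^{-i\xi\cdot z_j}.$$
This measures the lack of local neutrality. Let $M_j(x,s)$ be the number of particles other than $j$ at distance less than $s$ from $x$, and put
$$W_j(x)=\int_0^\infty\min\Big\{1,\sqrt{s\,M_j(x,s)}\Big\}\frac{ds}{s^2}.$$
At a high uniform density $\rho$, this is of order $\rho^{1/4}$, which is Foldy's correlation energy [20].

**Lemma 2.**
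$$\tfrac14T+V\ge cX-C\sum_jW_j(z_j)-Cn .$$

The proof combines two familiar devices. One is a decomposition of the Coulomb potential over balls, as in Fefferman and de la Llave [18]. The other is the completion of a square with a vector field, as in many-particle Hardy inequalities [19]. Here the field is adapted to the number of particles in each ball.

*Proof.* **i) Decomposition.** Let $\chi(x)=(1-|x|)_+$ and $\phi=\nabla\chi$, so that $|\phi|=1$ almost everywhere in the unit ball. For the open ball $B$ with centre $z$ and radius $r$, put
$$\chi_B(x)=\chi\Big(\frac{x-z}r\Big),\qquad\phi_B=r\nabla\chi_B,\qquad dB=c_0\frac{dz\,dr}{r^4}.$$
The balls which contain a given point and have radius in $[r,r+dr]$ have measure $\mathrm{const}\cdot dr/r$.

For a suitable $c_0>0$,
$$\int\frac{dB}r\,\phi_B(x)\cdot\phi_B(y)=\frac1{2|x-y|}.$$
Indeed, the integral converges absolutely, and by symmetry and scaling it is a multiple of $|x-y|^{-1}$. The multiple is positive because the kernel is a nonzero kernel of positive type.

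Let $n_B$ be the number of particles in $B$, and $F_B=\sum_je_j\phi_B(z_j)$. Then
$$V=\int\frac{dB}r\,U_B,\qquad U_B=|F_B|^2-n_B ,\tag{9}$$
and $U_B=0$ for almost every ball with $n_B\le1$.

**ii) The vector field.** With a constant $b\ge1$ to be chosen, put
$$w_B=\min\{1,b\sqrt{n_Br}\},\qquad F_B^{(j)}=\sum_{i\ne j}e_i\phi_B(z_i),$$
$$A_j=e_j\int dB\,(1-w_B)\,\chi_B(z_j)\,F^{(j)}_B .$$
Wherever $\chi_B(z_j)\neq0$, the number $n_B$ is one plus the number of *other* particles in $B$. Consequently only $\chi_B(z_j)$ is differentiated with respect to $z_j$, and
$$\sum_j\operatorname{div}_jA_j=\int\frac{dB}r\,(1-w_B)U_B .$$
Only balls with $r<1$ contribute. The integral defining $A_j$ has at most logarithmic singularities, and the differentiated integral is dominated by $C\sum_{i\ne j}|z_i-z_j|^{-1}$. We may thus integrate by parts:
$$\int|\Psi|^2\operatorname{div}_jA_j=-2\,\mathrm{Re}\int\bar\Psi\,A_j\cdot\nabla_j\Psi\ge-\tfrac14\|\nabla_j\Psi\|^2-4\|A_j\Psi\|^2 .$$
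Together with (9), this gives
$$\tfrac14T+V\ge\int\frac{dB}r\,w_BU_B-4\sum_j|A_j|^2 .\tag{10}$$

**iii) The square of the field.** If $w_B<1$, then $n_Br\le1$. The Schwarz inequality gives
$$|A_j|^2\le I_j\int_{w_B<1,\;B\ni z_j}dB\,\frac{|F_B^{(j)}|^2}{\sqrt{n_Br}},\qquad I_j=\int_{n_Br\le1}dB\,\chi_B(z_j)^2\sqrt{n_Br}.$$

We claim that $I_j\le C$. Let $K(s)\ge1$ be the number of particles in the open ball of radius $s$ around $z_j$, and let $\ell=\sup\{s:sK(s)\le1\}$. By left continuity, $\ell K(\ell)\le1$. Consider a ball $B\ni z_j$ with $n_Br\le1$.

- If $r\le\ell/2$, then $n_Br\le rK(\ell)\le r/\ell$.
- For any $r$, the ball $B$ contains the ball of radius $s=r\chi_B(z_j)$ around $z_j$. Hence $sK(s)\le n_Br\le1$, so that $s\le\ell$ and $\chi_B(z_j)\le\ell/r$.

Therefore
$$I_j\le C\int_0^{\ell/2}\Big(\frac r\ell\Big)^{1/2}\frac{dr}r+C\int_{\ell/2}^\infty\Big(\frac\ell r\Big)^2\frac{dr}r\le C .$$

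The sum of $|F_B^{(j)}|^2$ over the particles in $B$ vanishes if $n_B\le1$, and is at most $2n_B(|F_B|^2+1)$. It follows that
$$4\sum_j|A_j|^2\le C_1\int_{w_B<1,\;n_B\ge2}\frac{dB}r\,\sqrt{n_Br}\,\big(|F_B|^2+1\big),$$
with $C_1$ independent of $b$. Choose $b=\max(1,2C_1)$. Then (10) gives
$$\tfrac14T+V\ge\int_{n_B\ge2}\frac{dB}r\,w_B\Big(\tfrac12|F_B|^2-2n_B\Big).\tag{11}$$

**iv) The two terms in (11).** If $z_j\in B$ and $n_B\ge2$, then $n_B\le2M_j(z_j,2r)$. Writing $n_B=\sum_j1_B(z_j)$, we see that the negative term is bounded below by $-C\sum_jW_j(z_j)$.

For the positive term, use $w_B\ge\omega(r):=\min(1,r^2)$. We may add the balls with $n_B=1$, for which $|F_B|=1$, at a cost of at most
$$Cn\int_0^\infty\omega(r)r^{-2}\,dr\le Cn .$$
By Plancherel's theorem,
$$\int\frac{dB}r\,\omega(r)|F_B|^2=c\int d\xi\,|\hat\sigma(\xi)|^2\int_0^\infty\omega(r)\,r^3\xi^2\,|\hat\chi(r\xi)|^2\,dr .$$
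Since $\hat\chi\ge c$ on the unit ball, the inner integral is at least
$$c\,\xi^{-2}\min(1,\xi^{-2})\ge c(1+\xi^2)^{-2}.$$
The positive term is thus at least $cX-Cn$. ∎

We next show that $W_j$ matters only in crowded cubes. From now on $L$ runs through $1,\frac12,\frac14,\dots$, and $3Q$ is the cube concentric with $Q$ and of triple side. Put
$$\mathcal N_L=\sum_{Q\in\mathcal D_L}\Big(n(Q)-\tfrac1{54}L^{-5}\Big)_+ ,$$
where $n(Q)$ counts particles of both signs.

**Lemma 3.** *For every $\varepsilon>0$,*
$$\sum_jW_j(z_j)\le\varepsilon T+C_\varepsilon n+C_\varepsilon\sum_LL^{-2}\mathcal N_L .$$

*Proof.* We subdivide cubes, as in [2, 21]. Fix all the particles except $j$. Starting from $\mathcal D_1$, cut a cube $Q$ of side $\ell$ into eight whenever $3Q$ contains more than $\ell^{-5}$ of the fixed particles. This process stops after finitely many steps.

In a final cube $Q$ of side $\ell$, we have $\int_QM_j(x,s)\,dx\le Cs^3\ell^{-5}$ for $s\le\ell$. Hence
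$$\Big\|\min\{1,\sqrt{sM_j(\cdot,s)}\}\Big\|_{L^2(Q)}\le C\min\{\ell^{3/2},\,s^2\ell^{-5/2}\}.$$
This also holds for $s>\ell$, where the minimum on the right is $\ell^{3/2}$. Minkowski's inequality, with the $s$ integral split at $\ell^2$, gives
$$\|W_j\|_{L^2(Q)}\le C\ell^{-1/2}.$$
For any $\delta>0$, the Sobolev inequality in $Q$ gives
$$\|u\|_4^2\le\delta\,\ell^{1/2}\|\nabla u\|_2^2+C_\delta\,\ell^{-3/2}\|u\|_2^2 .$$
Using Hölder's inequality and summing over the final cubes, we find
$$W_j(z_j)\le\varepsilon p_j^2+C_\varepsilon\ell_j^{-2},$$
where $\ell_j$ is the side of the final cube containing $z_j$.

If $\ell_j<1$, the parent cube $Q$ has side $L=2\ell_j$, contains $z_j$, and satisfies $n(3Q)>L^{-5}$. Therefore
$$\sum_j\ell_j^{-2}\le n+4\sum_LL^{-2}\sum_{Q\in\mathcal D_L:\;n(3Q)>L^{-5}}n(Q).$$
For each $Q$ in the last sum, let $Q^*$ be the fullest of the 27 cubes forming $3Q$. Then $n(Q^*)>L^{-5}/27$, and so
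$$n(Q)\le n(Q^*)\le2\big(n(Q^*)-\tfrac1{54}L^{-5}\big).$$
Each $Q^*$ is used at most 27 times, so the inner sum is at most $54\,\mathcal N_L$. ∎

Finally, a cube cannot be crowded by one species alone without making $X$ large. Let $n_\pm(Q)$ count the particles of each sign.

**Lemma 4.** *For $L\le1$, $t>0$ and either choice of sign,*
$$\sum_{Q\in\mathcal D_L}(n(Q)-t)_+\le54\sum_{Q\in\mathcal D_L}\Big(n_\pm(Q)-\frac t{108}\Big)_++\frac{CX}{tL}.$$

*Proof.* Take smooth functions with $1_Q\le\psi_Q\le1_{3Q}$, all obtained from one function by translation and dilation. Put $q_Q=\sum_je_j\psi_Q(z_j)$. Then $n_\mp(Q)\le n_\pm(3Q)+|q_Q|$, so
$$n(Q)\le2n_\pm(3Q)+|q_Q| .$$
Since $(x-t/2)_+\le x^2/2t$, it follows that
$$(n(Q)-t)_+\le2\sum_{Q'\subset3Q}\Big(n_\pm(Q')-\frac t{108}\Big)_++\frac{q_Q^2}{2t},$$
where $Q'$ runs over the 27 cubes of $\mathcal D_L$ in $3Q$.

Let $\psi=\sum_Qq_Q\psi_Q$. By the Schwarz inequality in Fourier space and the bounded overlap of the supports,
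$$\sum_Qq_Q^2=\sum_je_j\psi(z_j)\le CX^{1/2}\|(1-\Delta)\psi\|_2\le CX^{1/2}\Big(L^{-1}\sum_Qq_Q^2\Big)^{1/2}.$$
Thus $\sum_Qq_Q^2\le CX/L$, and summation over $Q$ completes the proof. ∎

## 5. Statistics and the Stability of Charged Matter

**a) Finite masses.** Lemmas 2 and 3, with a small fixed $\varepsilon$, give
$$H\ge\tfrac12T+c_1X-Cn-C\sum_LL^{-2}\mathcal N_L .\tag{12}$$
We now restrict to $\mathcal H_\lambda\otimes\mathcal H_\mu$ and fix two more constants.

First, for $L\le L_0$ apply Lemma 4 with $t=L^{-5}/54$. The terms containing $X$ add up to at most
$$CX\sum_{L\le L_0}L^2 .$$
We choose $L_0$ so small that this is below $c_1X$. For $L>L_0$ we use $\mathcal N_L\le n$, at a total cost $Cn$.

Second, apply (6) at each scale $L\le L_0$ to the species selected in Lemma 4. By (7), the terms containing $1-\Pi_{L/R}$ add up to at most $CR^{-2}T$, whichever species are selected. We choose $R$ so large that this is below $T/2$.

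The species can be selected *separately at each scale*, so we obtain
$$E(\lambda,\mu)\ge-CN-C\sum_{L\le L_0}L^{-2}\min\big\{\Lambda_\lambda(c_2L^{-5}),\,\Lambda_\mu(c_2L^{-5})\big\},\tag{13}$$
with a universal $c_2>0$.

The meet now enters through the inequality
$$\min\{\Lambda_\lambda(\tau),\Lambda_\mu(\tau)\}\le\sum_{k:\;\nu_k>\tau}\nu_k\qquad(\tau>0).\tag{14}$$
To prove it, let $k$ be the first index with $\nu_k\le\tau$. The right side is then $S_\nu(k-1)$. By symmetry, suppose that $S_\nu(k)=S_\lambda(k)$. Since $S_\lambda(k-1)\ge S_\nu(k-1)$, we have $\lambda_k\le\nu_k\le\tau$. All the rows of $\lambda$ longer than $\tau$ therefore have index less than $k$. If there are none, $\Lambda_\lambda(\tau)=0$. Otherwise
$$\Lambda_\lambda(\tau)\le S_\lambda(k)-\tau\le S_\nu(k)-\nu_k=S_\nu(k-1).$$
This proves (14).

Inserting (14) in (13) and exchanging the sums gives
$$E(\lambda,\mu)\ge-CN-C\sum_{k:\,\nu_k>0}\nu_k\sum_{L>(c_2/\nu_k)^{1/5}}L^{-2}\ge-C\sum_k\nu_k^{7/5},$$
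because $N=\sum_k\nu_k\le\sum_k\nu_k^{7/5}$. With (8), this proves Theorem 1. ∎

**b) Fixed nuclei.** Take $2m_-=1$. Lieb's bound $E_\infty((N))\le-cN^{5/3}$ ([9], and [4], Chapter 7) and the construction of Section 3c give $E_\infty(\lambda)\le-c\sum_k\lambda_k^{5/3}$.

For the lower bound, let $\delta(x)$ be the distance from $x$ to the nearest nucleus. Let $D_l$ be half the distance from the nucleus $y_l$ to its nearest neighbour, with $D_l=\infty$ if there is none. Baxter's inequality [22], in the form of Theorem 5.4 of [4], states that
$$V\ge-\sum_i\frac3{\delta(x_i)}+\frac18\sum_l\frac1{D_l}.\tag{15}$$

In a ball of radius $D$ centred at the origin, integration by parts against the field $x/|x|-x/D$ gives, for $a>0$,
$$a\int\frac{|u|^2}{|x|}\le\frac12\int|\nabla u|^2+\Big(\frac{a^2}2+\frac{3a}{2D}\Big)\int|u|^2 .\tag{16}$$
The balls of radius $D_l$ around the nuclei are disjoint. Hence
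$$p^2-\frac3\delta\ge\frac12p^2-U-\frac92,\qquad U(x)=\frac92\max_l\frac1{\max(|x-y_l|,D_l)}.$$

The Lieb–Thirring inequality for the power $5/2$ [3] bounds the negative eigenvalues $-\epsilon_k$ of $\frac12p^2-U$:
$$\sum_k\epsilon_k^{5/2}\le C\int U^4\le C\sum_l\frac1{D_l}.$$
By the inequalities of Hölder and Young,
$$\sum_k\lambda_k\epsilon_k\le\Big(\sum_k\lambda_k^{5/3}\Big)^{3/5}\Big(C\sum_l\frac1{D_l}\Big)^{2/5}\le C\sum_k\lambda_k^{5/3}+\frac18\sum_l\frac1{D_l}.$$
Now (5), (15) and $N\le\sum_k\lambda_k^{5/3}$ prove Theorem 2. ∎

## 6. Statistics and Gravitational Collapse

We treat the two kinetic energies together, by considering
$$H_\beta=\sum_i|p_i|^\beta-g\sum_{i<j}\frac1{|x_i-x_j|},\qquad\beta=2\text{ or }1 .$$
For $\beta=2$, scaling allows us to take $g=1$. For $\beta=1$ we take $g=Gm^2$. This suffices for part ii) of Theorem 3, since $|p|\le\sqrt{p^2+m^2}\le|p|+m$. Put $\Sigma=\sum_kk^{4/3}\lambda_k^3$.

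**a) Lower bounds.** As in [11], we use part of the particles as fixed sources. Put each particle independently, with probability $1/2$, into one of two groups $I$ and $J$. Define
$$\varphi(x)=\sum_{j\in J}\frac1{|x-x_j|},\qquad\mathcal R=\sum_{j<l,\;j,l\in J}\frac1{|x_j-x_l|}.$$
Then $H_\beta$ is the average of
$$2\sum_{i\in I}\big(|p_i|^\beta-2g\varphi(x_i)\big)+4g\mathcal R .\tag{17}$$

Freeze the particles of $J$, and define $D_j$ for them as in Section 5b. Spread each one over the sphere of radius $D_j$ around it. The resulting potential is
$$\tilde\varphi(x)=\sum_{j\in J}\frac1{\max(|x-x_j|,D_j)}.$$
The corresponding open balls $B_j$ are disjoint, so Newton's theorem gives
$$\frac1{8\pi}\int|\nabla\tilde\varphi|^2=\mathcal R+\sum_j\frac1{2D_j}\le3\mathcal R .\tag{18}$$
We also have
$$\varphi\le\tilde\varphi+\sum_j\frac{1_{B_j}}{|x-x_j|},\qquad\sum_j\frac{1_{B_j}}{D_j}\le\tilde\varphi .$$

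For $\beta=2$, (16) gives
$$p^2-2\varphi\ge\tfrac12p^2-5\tilde\varphi-2.\tag{19}$$

For $\beta=1$, we use Kato's inequality $|x|^{-1}\le\frac\pi2|p|$ and the formula
$$\langle u,|p|u\rangle=\frac1{2\pi^2}\iint\frac{|u(x)-u(y)|^2}{|x-y|^4}\,dx\,dy .$$
Applying Kato's inequality to an $H^{1/2}$ extension from the unit ball, and rescaling, gives
$$\int_{B_j}\frac{|u|^2}{|x-x_j|}\le C\iint_{B_j\times B_j}\frac{|u(x)-u(y)|^2}{|x-y|^4}+\frac C{D_j}\int_{B_j}|u|^2 .$$
Summing over $j$, we find for $g\le c$
$$|p|-2g\varphi\ge\tfrac12|p|-Cg\tilde\varphi .\tag{20}$$

We need a bound on the negative eigenvalues $-\epsilon_k$ of $\frac12|p|^\beta-v$, where $v\geq 0$ is bounded and vanishes at infinity:
$$\sum_kk^{-2/3}\epsilon_k^{2-1/\beta}\le C\int|\nabla v|^2 .\tag{21}$$
To prove it, let $u_l$ be the volume of $\{v>2^l\}$, for $l\in\mathbb Z$. Apply Sobolev's inequality to Maz'ya's truncations $\min\{(v-2^{l-1})_+,2^{l-1}\}$ [24] and add. This gives
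$$\sum_l4^lu_l^{1/3}\le C\int|\nabla v|^2 .$$
Let $k_l$ be the number of eigenvalues below $-2^l$. The Cwikel–Lieb–Rozenblum bound, and its version for $|p|$ [23], state that $k_l\le C\int(v-2^l)_+^{3/\beta}$. Hence
$$k_l^{1/3}\le C\sum_{l'\ge l}2^{l'/\beta}u_{l'}^{1/3}.$$
The left side of (21) is at most
$$C\sum_l2^{l(2-1/\beta)}\sum_{k\le k_l}k^{-2/3}\le C\sum_l2^{l(2-1/\beta)}k_l^{1/3}\le C\sum_{l'}4^{l'}u_{l'}^{1/3},$$
which proves (21).

For $\beta=2$, take $v=5\tilde\varphi$. Hölder's inequality, (18) and (21) give
$$\sum_k\lambda_k\epsilon_k\le\Sigma^{1/3}\Big(\sum_kk^{-2/3}\epsilon_k^{3/2}\Big)^{2/3}\le C\,\Sigma^{1/3}\mathcal R^{2/3}\le2\mathcal R+C\Sigma .$$
By (5), (17) and (19), $H_2\ge-4N-C\Sigma\ge-C\Sigma$.

For $\beta=1$, take $v=Cg\tilde\varphi$, as in (20). Then
$$\sum_k\lambda_k\epsilon_k\le N_*\sum_kk^{-2/3}\epsilon_k\le CN_*g^2\mathcal R .$$
Thus (17) is nonnegative when $gN_*\le c$. Since $N_*\ge1$, this condition also ensures the smallness of $g$ needed in (20).

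**b) Upper bounds.** Put the $\lambda_k$ particles of row $k$ into one smooth orbital, with disjoint supports for different rows, and use Section 3c. The resulting vector has definite occupation numbers. Its kinetic energy is therefore the sum of the orbital contributions, even for the nonlocal operator $|p|$.

Suppose that $K$ rows, holding $s$ particles in all, receive orbitals of width $a$, packed into a set of diameter $CK^{1/3}a$. Their energy is at most
$$\frac{Cs}{a^\beta}-\frac{c\,g\,s(s-1)}{K^{1/3}a}.\tag{22}$$
Their interaction with the other rows is negative and can be dropped.

For $\beta=2$, group the rows into blocks $2^l\le k<2^{l+1}$, $l\geq0$, holding $s_l$ particles. Optimizing (22) in each block gives
$$-E_G\ge c\sum_l2^{-2l/3}s_l(s_l-1)^2 .$$
We have $\lambda_1=s_0$, and every row of block $l+1$ has length at most $2^{-l}s_l$. Since $s^3\le4s(s-1)^2+1$ for integers $s\geq0$,
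$$\Sigma\le C\sum_l2^{-2l/3}s_l^3\le C(-E_G)+C .$$
Moreover $-E_G\ge c$ for $N\ge2$. To see this, use Section 3c with $\kappa=(1^N)$, optimize (22) with $K=s=2$, and give the other particles arbitrarily wide orbitals. This completes part i) of Theorem 3.

For $\beta=1$, choose $K$ with $K^{2/3}\lambda_K=N_*$, and use the first $K$ rows. Then $s=S_\lambda(K)\ge K\lambda_K$. Also $s\ge2$, since for the column $(1^N)$ the maximum is reached at $K=N$. It follows that
$$(s-1)K^{-1/3}\ge N_*/2 .$$
If $gN_*\ge C$, then (22) tends to $-\infty$ as $a\to0$, while the other orbitals are kept fixed. This completes part ii). ∎

Relativistic collapse is thus decided by the single number $\max_kk^{2/3}\lambda_k$, while the stability of charged matter depends on all the rows of the meet of the two diagrams.
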